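\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\Near{\mathcal{N}}
\def\Far{\mathcal{F}}
\def\arc{\mathrm{arc}}

\title{M\"obius energy and Loewner energy of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal order of growth of the \textit{M\"obius Energy} $E_0$
of a Jordan curve in terms of its \textit{Loewner Energy} $I$. Every curve
satisfies $E_0\le\frac{\pi^2}{8}I\log(1+I)+CI$ with a universal constant $C$,
and there are double spirals of arbitrarily large energy with
$E_0\ge I\log I-CI$. So the two energies are not comparable, and they fail to be
so by exactly one logarithm. The best upper bound previously available was
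exponential in $I$.
\end{abstract}

\section{Introduction}

A Jordan curve $\Gamma$ in the plane has two well-known energies that are
invariant under M\"obius transformations and vanish only on circles. The
\textit{M\"obius Energy} comes from knot theory, and the \textit{Loewner Energy}
comes from random curves and Teichm\"uller theory. They are finite on the same
curves. In this paper we find how large the first can be when the second is
given. We prove an upper bound (Theorem \ref{upper}) and construct curves that
attain it up to a factor $\pi^2/8$ (Theorem \ref{lower}). Together these give
the order of growth (Theorem \ref{growth}).

Section \ref{results} contains the statements and the notation, and Section
\ref{lemmas} the lemmas. In Section \ref{outline} we split the M\"obius Energy
into two zones, which are estimated in Section \ref{zones}. The examples are
built in Section \ref{spiral}, and the proofs are completed in Section
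\ref{final}.

For a bounded rectifiable curve, the M\"obius Energy \cite{OH,FHW} is
$$E_0(\Gamma)=\iint_{\Gamma\times\Gamma}
\left(\frac1{|x-y|^2}-\frac1{\arc(x,y)^2}\right)ds(x)\,ds(y)\;-\;4\,,$$
where $\arc(x,y)$ is the length of the shorter arc from $x$ to $y$. For a curve
through $\infty$ we use the same formula without the $4$. With this convention
$E_0$ is M\"obius invariant \cite[Theorem 2.1]{FHW}.

The Loewner Energy \cite{RW} is also M\"obius invariant, so it is enough to
describe it for a curve through $\infty$. Let $f$ and $g$ map the upper and lower
half-planes $\HH$ and $\HH^*$ conformally onto the two sides $\Omega$ and
$\Omega^*$ of $\Gamma$, fixing $\infty$. By a theorem of Wang \cite{W},
\begin{equation}\label{loewner}
I(\Gamma)=\frac1\pi\int_{\HH}\left|\frac{f''}{f'}\right|^2dA
+\frac1\pi\int_{\HH^*}\left|\frac{g''}{g'}\right|^2dA\,.
\end{equation}

The curves with $I<\infty$ are the Weil--Petersson curves \cite{TT,W}. By work of
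Blatt \cite{Bl} and Bishop \cite{Bi}, they are also the curves with
$E_0<\infty$. Bishop \cite[Section 23]{Bi} asked how the various quantities that
characterize this class are related to one another. For our two energies,
Martino and Wang \cite{MW} recently gave a partial answer. They showed that
\begin{equation}\label{mw}
E_0=4\pi^2\sum_j\sigma_j^2\,,\qquad I=24\sum_j\log(1+\sigma_j^2)\,,
\end{equation}
where the $\sigma_j$ are the singular values of the fermionic Grunsky operator of
the curve. They deduced that $\frac{\pi^2}{6}I\le E_0\le C_K\,I$ for
$K$-quasicircles, with a constant depending on $K$. The bound in terms of $I$
alone that follows from \eqref{mw} is $E_0\le4\pi^2(e^{I/24}-1)$. This leaves a
gap between linear and exponential growth, and that gap is the subject of the
present paper.

A rough count suggests what to expect. Let a curve run back and forth $N$ times
across a square. The Loewner Energy sees only the channels between neighboring
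strands, and is of order $N^2$. The M\"obius Energy sees every pair of strands,
and is of order $N^2\log N$. We must show that nothing worse can happen, even
when the curve has features on many different scales.

Our plan comes from Rawdon and Simon \cite{RS}, who compared $E_0$ with the
Minimum Distance Energy of an inscribed polygon. They sorted pairs of points into
zones by means of the thickness radius. For near pairs they kept the
regularizing term and used the cancellation it provides. For far pairs they
needed no cancellation, because thickness keeps the points apart. A curve of
finite Loewner Energy need not be $C^1$, so it may have no thickness radius. We
find a substitute in the curvature $\kappa$ of the curves $f(\R+iy)$ and
$g(\R-iy)$, $y\ge0$, which fill the plane. On average, the strands of $\Gamma$
cannot be packed more closely than $1/|\kappa|$, and $\int\kappa^2\,dA$ is a
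fixed multiple of $I$. The far zone then becomes a continuous version of the
Minimum Distance Energy, with $1/|\kappa|$ in place of the edge length.

Three other ingredients are borrowed. The winding function of Section
\ref{winding} is due to Viklund and Wang \cite{VW}. Packing arguments were used
to bound energies of thick knots in \cite{BS,RS2}. The near zone is summed by the
usual proof of Carleson's embedding theorem \cite{Ca}.

\section{Statement of main results and notation}\label{results}

The following notation is fixed from now on.
\begin{itemize}
\item $\Gamma$ is a Jordan curve in $\C\cup\{\infty\}$, with energies
$E_0=E_0(\Gamma)$ and $I=I(\Gamma)$.
\item $ds$ is arc-length on $\Gamma$, $dA$ is area, and $|O|$ is the area of a
set $O$.
\item $B(z,\rho)$ is the open disk with center $z$ and radius $\rho$.
\item $\ell(z,\rho)$ is the length of $\Gamma\cap B(z,\rho)$.
\item $\|\cdot\|$ is the norm of $L^2(\C,dA)$.
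\item $C$ is a universal constant, whose value may change from line to line.
\item $F(t)=\sup\{E_0(\Gamma):I(\Gamma)\le t\}$.
\end{itemize}

\begin{thm}[Upper Bound]\label{upper}
Every Jordan curve of finite Loewner Energy satisfies
$$E_0\le\frac{\pi^2}{8}\,I\log(1+I)+C\,I\,.$$
\end{thm}

\begin{thm}[Lower Bound]\label{lower}
For every sufficiently large $t$ there is a Jordan curve with $I\le t$ and
$$E_0\ge t\log t-C\,t\,.$$
\end{thm}

These two statements combine to give:

\begin{thm}[Growth Theorem]\label{growth}
$$1\le\liminf_{t\to\infty}\frac{F(t)}{t\log t}
\le\limsup_{t\to\infty}\frac{F(t)}{t\log t}\le\frac{\pi^2}{8}=1.23\ldots$$
In particular, the ratio $E_0/I$ is unbounded, and the function $I\log(1+I)$ in
Theorem \ref{upper} cannot be replaced by any function of slower growth.
\end{thm}

\noindent\textit{Remark.} Theorem \ref{growth} settles the order of growth. We do
not determine the leading coefficient, beyond placing it between $1$ and
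$\pi^2/8$.

\section{The lemmas}\label{lemmas}

\subsection{Lemmas about the two energies}

We quote two results of Viklund and Wang: the flow-line identity, and the
monotonicity of the energy of equipotentials.

\begin{lem}\label{vw}
\mbox{}
\begin{enumerate}
\item[(a)] Let $\varphi$ be a real continuous function on $\C\cup\{\infty\}$ with
$\nabla\varphi\in L^2(\C)$. Let $\gamma:\R\to\C$ satisfy
$\gamma'=e^{i\varphi(\gamma)}$. Then $\gamma$ traces a Jordan curve through
$\infty$, and its Loewner Energy is at most $\frac1\pi\|\nabla\varphi\|^2$.
\item[(b)] Let $\Gamma$ be bounded, and let $h$ map the unit disk conformally
onto its interior. For $0<r<1$ the curve $\Gamma_r=h(\{|z|=r\})$ satisfies
$I(\Gamma_r)\le I(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite{VW}.
\end{proof}

\begin{lem}\label{reduce}
Let $\Phi$ be nondecreasing. If $E_0\le\Phi(I)$ for all analytic Jordan curves
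through $\infty$, then the same is true for all Jordan curves with $I<\infty$.
\end{lem}
\begin{proof}
By M\"obius invariance, the inequality holds for bounded analytic curves, and we
may assume that the given curve $\Gamma$ is bounded. It is rectifiable \cite{Bi},
so the derivative of the map $h$ of Lemma \ref{vw}(b) is in the Hardy space
$H^1$. Hence, as $r\to1$, the parameterizations $h(re^{iu})$ converge uniformly to
$h(e^{iu})$, and their speeds converge in $L^1$ and almost everywhere. Chord
lengths and arc-lengths therefore converge. The integrand defining $E_0$ is
nonnegative, so Fatou's lemma and Lemma \ref{vw}(b) give
$$E_0(\Gamma)\le\liminf_{r\to1}E_0(\Gamma_r)\le\Phi(I(\Gamma))\,.\qedhere$$
\end{proof}

The next lemma turns the regularizing term into a comparison with a straight
line, one disk at a time.

\begin{lem}\label{cake}
If $\Gamma$ is locally rectifiable and passes through $\infty$, then
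$\ell(x,\rho)\ge2\rho$ for $x\in\Gamma$, and
$$E_0=2\int_\Gamma\int_0^\infty\frac{\ell(x,\rho)-2\rho}{\rho^3}\,d\rho\,ds(x)\,.$$
\end{lem}
\begin{proof}
Since $d^{-2}=2\int_d^\infty\rho^{-3}d\rho$, we have
$$\frac1{|x-y|^2}-\frac1{\arc(x,y)^2}
=2\int_0^\infty\left(\mathbf 1_{|x-y|<\rho}-\mathbf 1_{\arc(x,y)<\rho}\right)
\frac{d\rho}{\rho^3}\,.$$
The difference of indicators is nonnegative, and its integral over $y\in\Gamma$
is $\ell(x,\rho)-2\rho$. Now apply Tonelli's theorem.
\end{proof}

\subsection{Lemmas about the winding function}\label{winding}

From here through Section \ref{zones}, $\Gamma$ is an analytic Jordan curve
through $\infty$, oriented with $\Omega$ on its left. By reflection, $f$ and $g$
extend conformally across $\R\cup\{\infty\}$. Near $\infty$ we have
$f(z)=az+b+O(1/z)$ with $a\ne0$, and similarly for $g$. Define the
\textit{winding function}
$$\theta=(\arg f')\circ f^{-1}\ \text{ on }\overline\Omega\,,\qquad
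\theta=(\arg g')\circ g^{-1}\ \text{ on }\overline{\Omega^*}\,.$$
On $\Gamma$, both formulas are continuous branches of the angle of the tangent,
and we choose the branches so that they agree. The gradient is bounded on each
side, so $\theta$ is Lipschitz on $\C$. Regarding complex numbers as vectors, put
$$X=e^{i\theta}\,,\qquad N=iX\,,\qquad\kappa=X\cdot\nabla\theta\,,\qquad
k=|\kappa|\,.$$
On $\Gamma$, the vector $N$ is the unit normal pointing into $\Omega$. Off
$\Gamma$, we have $\operatorname{div}N=-\kappa$ and $k\le|\nabla\theta|$.

\begin{lem}\label{norms}
$\|\nabla\theta\|^2=\pi I$ and $\|k\|^2=\frac\pi2I$.
\end{lem}
\begin{proof}
The first identity is \eqref{loewner} together with the conformal invariance of
the Dirichlet integral.

For the second, let $q=f''/f'$. Differentiating $\theta\circ f=\operatorname{Im}\log f'$
in the real direction gives $|f'|\,(\kappa\circ f)=\operatorname{Im}q$. Hence
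$\int_\Omega\kappa^2dA=\int_\HH(\operatorname{Im}q)^2dA$. Since $q=O(|z|^{-3})$,
Cauchy's theorem shows that the integral of $q^2$ over each horizontal line in
$\HH$ is zero. Taking real parts, $(\operatorname{Re}q)^2$ and
$(\operatorname{Im}q)^2$ have the same integral over $\HH$. So
$\int_\Omega\kappa^2dA=\frac12\int_\HH|q|^2dA$. The same argument applies to
$\Omega^*$.
\end{proof}

Part (b) of the following lemma is our replacement for thickness. Part (c)
supplies the cancellation.

\begin{lem}\label{flux}
\mbox{}
\begin{enumerate}
\item[(a)] If $\psi\ge0$ is Lipschitz with compact support, then
$$\int_\Gamma\psi\,ds\le\frac12\int_\C\left(k\,\psi+|\nabla\psi|\right)dA\,.$$
\item[(b)] For every $z\in\C$ and $\rho>0$,
$$\ell(z,\rho)\le\pi\rho+\frac12\int_{B(z,\rho)}k\,dA\,.$$
\item[(c)] For every $z\in\C$, $\rho>0$ and $c\in\R$,
$$\ell(z,\rho)-2\rho\le\int_{\Gamma\cap B(z,\rho)}\bigl(1-\cos(\theta-c)\bigr)\,ds\,.$$
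\end{enumerate}
\end{lem}
\begin{proof}
Let $\varepsilon=1$ on $\Omega$ and $\varepsilon=-1$ on $\Omega^*$. Let $V$ be a
Lipschitz vector field with compact support. The divergence theorem, applied on
both sides of $\Gamma$, gives
\begin{equation}\label{div}
\int_\Gamma V\cdot N\,ds=-\frac12\int_\C\varepsilon\,\operatorname{div}V\,dA\,.
\end{equation}
Taking $V=\psi N$ proves (a).

Now let $\psi_j(w)=\min\{1,\,j(\rho-|w-z|)_+\}$. These functions increase to the
indicator of $B(z,\rho)$, and $\int|\nabla\psi_j|\,dA\le2\pi\rho$. So (b) follows
from (a).

For (c), take $V=\psi_j\nu$ in \eqref{div}, with the constant vector
$\nu=ie^{ic}$. Then $V\cdot N=\psi_j\cos(\theta-c)$. On each line parallel to
$\nu$, the total variation of $\psi_j$ is at most $2$. The lines that meet the
disk fill a strip of width $2\rho$. Hence
$$\int_\Gamma\psi_j\cos(\theta-c)\,ds\le\frac12\int_\C|\nu\cdot\nabla\psi_j|\,dA\le2\rho\,.$$
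Letting $j\to\infty$ gives (c).
\end{proof}

Define
$$G(z,\rho)=\left(\frac1{4\pi\rho^2}\int_{B(z,2\rho)}|\nabla\theta|^{4/3}\,dA\right)^{3/4}.$$

\begin{lem}\label{excess}
For every $z\in\C$ and $\rho>0$, we have
$\ell(z,\rho)-2\rho\le C\rho^3\,G(z,\rho)^2$.
\end{lem}
\begin{proof}
Let $D=B(z,2\rho)$, let $c$ be the mean of $\theta$ over $D$, and let
$v=\theta-c$. Take a cutoff $0\le\chi\le1$ that equals $1$ on $B(z,\rho)$,
vanishes outside $D$, and has $|\nabla\chi|\le1/\rho$. Apply Lemma
\ref{flux}(c), and then Lemma \ref{flux}(a) with $\psi=\chi\,(1-\cos v)$. Using
$1-\cos v\le\min\{|v|,v^2/2\}$ and $|\sin v|\le|v|$, we get
$$\ell(z,\rho)-2\rho\le\int_D\left(|v|\,|\nabla\theta|+\frac{v^2}{4\rho}\right)dA
\le\|v\|_{L^4(D)}\|\nabla\theta\|_{L^{4/3}(D)}+\frac{\sqrt\pi}{2}\,\|v\|_{L^4(D)}^2\,.$$
The Sobolev--Poincar\'e inequality on a disk says that
$\|v\|_{L^4(D)}\le C\|\nabla\theta\|_{L^{4/3}(D)}$, with a constant independent
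of the radius. Finally,
$\|\nabla\theta\|_{L^{4/3}(D)}^2=(4\pi)^{3/2}\rho^3G(z,\rho)^2$.
\end{proof}

\subsection{Lemmas about packing}

\begin{lem}\label{carleson}
Let $O\subset\C$ be open with $|O|<\infty$. Let $S$ be the set of pairs
$(x,\rho)\in\Gamma\times(0,\infty)$ such that $B(x,\rho)\subset O$ and
$\ell(x,\rho)\le3\pi\rho$. Then
$$\iint_Sd\rho\,ds\le96\,|O|\,.$$
\end{lem}
\begin{proof}
For each $x$ that occurs in $S$, let $r(x)=\sup\{\rho:(x,\rho)\in S\}$. These
radii are bounded because $|O|<\infty$. An open disk is the increasing union of
the smaller concentric disks, so $(x,r(x))\in S$.

Sort the points into classes by the condition $2^j\le r(x)<2^{j+1}$, and go
through the classes in decreasing order of $j$. In class $j$, discard the points
that lie in a disk $B(x',r(x'))$ selected earlier. From the remaining points,
select a maximal subset whose mutual distances are at least $2^j$. Call the
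selected points $x_i$, and put $r_i=r(x_i)$.

Every $x$ that occurs in $S$ lies in some $B(x_i,r_i)$ with $r(x)<2r_i$. Hence
$$\iint_Sd\rho\,ds\le\sum_i2r_i\,\ell(x_i,r_i)\le6\pi\sum_ir_i^2\,.$$
Two distinct selected points satisfy $|x_i-x_m|\ge\frac12\max\{r_i,r_m\}$. So the
disks $B(x_i,r_i/4)$ are disjoint subsets of $O$, and
$\pi\sum r_i^2\le16\,|O|$.
\end{proof}

The next lemma estimates the continuous Minimum Distance Energy mentioned in the
Introduction.

\begin{lem}\label{md}
For any nonnegative $k\in L^2(\C)$, let
$$U(k)=\iint_{\C\times\C}k(z)\,k(w)\,
\min\left\{\frac1{|z-w|^2},\,k(z)^2,\,k(w)^2\right\}dA(z)\,dA(w)\,.$$
Then, for every $\Lambda\ge1$,
$$U(k)\le\|k\|^2\left(\pi+2\pi\log\Lambda+2\sqrt\pi\,\frac{\|k\|}{\Lambda}\right).$$
\end{lem}
\begin{proof}
Write $d=|z-w|$. First consider the pairs with
$d\cdot\max\{k(z),k(w)\}\le\Lambda$. We use
$k(z)k(w)\le\frac12(k(z)^2+k(w)^2)$ and the symmetry in $z$ and $w$. These pairs
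contribute at most
$$\int_\C k(z)^2\int_{d\le\Lambda/k(z)}\min\{d^{-2},k(z)^2\}\,dA(w)\,dA(z)
=\|k\|^2\,(\pi+2\pi\log\Lambda)\,.$$
By symmetry again, the other pairs contribute at most
$$2\int_\C k(z)\int_{d>\Lambda/k(z)}\frac{k(w)}{d^2}\,dA(w)\,dA(z)\,.$$
Since $\int_{d>R}d^{-4}dA(w)=\pi/R^2$, the Cauchy--Schwarz inequality bounds the
inner integral by $\sqrt\pi\,\|k\|\,k(z)/\Lambda$.
\end{proof}

\section{Notation and outline of proof of Theorem \ref{upper}}\label{outline}

By Lemma \ref{cake}, $E_0$ is an integral over the pairs $(x,\rho)$ with
$x\in\Gamma$ and $\rho>0$. We sort these pairs into two zones.

\begin{enumerate}
\item \textit{The Near Zone} $\Near$: the pairs with $\ell(x,\rho)\le3\pi\rho$.\\
Here the disk holds only a bounded multiple of the length of a diameter. The
integrals of $\ell(x,\rho)/\rho^3$ and $2\rho/\rho^3$ both diverge as
$\rho\to0$, so we must estimate their difference. This zone contributes at most
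$CI$.
\item \textit{The Far Zone} $\Far$: the pairs with $\ell(x,\rho)>3\pi\rho$.\\
Here the disk is crowded, and we drop the regularizing term $2\rho$. Lemma
\ref{flux}(b) converts length along $\Gamma$ into an area integral of $k$. This
zone produces the logarithm.
\end{enumerate}

The names refer to the size of $\rho$ compared with the local spacing of the
strands. A given point $x$ may pass from one zone to the other many times as
$\rho$ grows. We write $E_0=E_\Near+E_\Far$ for the corresponding splitting of
the integral in Lemma \ref{cake}.

In the Far Zone we also use the following notation.
\begin{itemize}
\item $k_\rho$ is the function equal to $k$ where $k>1/\rho$, and to $0$
elsewhere.
\item $a(z,\rho)=\frac12\int_{B(z,\rho)}k_\rho\,dA$.
\end{itemize}
Since $k\le k_\rho+1/\rho$, Lemma \ref{flux}(b) gives
\begin{equation}\label{thick}
\ell(z,\rho)\le a(z,\rho)+\frac{3\pi}{2}\,\rho
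\qquad\text{for all }z\in\C\text{ and }\rho>0\,.
\end{equation}
By Tonelli's theorem,
\begin{equation}\label{tail}
\int_0^\infty\int_\C k_\rho\,dA\,\frac{d\rho}{\rho^2}
=\int_\C k\int_{1/k}^\infty\frac{d\rho}{\rho^2}\,dA=\|k\|^2\,.
\end{equation}

\section{Proofs for the two zones}\label{zones}

\subsection{Bound for $E_0$ in the Near Zone}

\begin{prop}\label{near}
$E_\Near\le C\,I$.
\end{prop}
\begin{proof}
By Lemma \ref{excess}, $E_\Near\le C\iint_\Near G^2\,d\rho\,ds$. Define
$$M(z)=\sup_{D\ni z}\left(\frac1{|D|}\int_D|\nabla\theta|^{4/3}dA\right)^{3/4},$$
where $D$ runs over the open disks that contain $z$. The Hardy--Littlewood
maximal theorem in $L^{3/2}$ gives $\|M\|\le C\|\nabla\theta\|$. For $u>0$, the
set $O_u=\{M>u\}$ is open and has finite area.

If $G(x,\rho)>u$, then $B(x,\rho)\subset B(x,2\rho)\subset O_u$. By Lemma
\ref{carleson}, the part of $\Near$ where $G>u$ therefore has measure at most
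$96\,|O_u|$. Thus
$$\iint_\Near G^2\,d\rho\,ds\le96\int_0^\infty2u\,|O_u|\,du=96\,\|M\|^2
\le C\,\|\nabla\theta\|^2\,.$$
Lemma \ref{norms} finishes the proof.
\end{proof}

\subsection{Bound for $E_0$ in the Far Zone}

\begin{prop}\label{far}
$E_\Far\le\frac{\pi^2}{8}\,I\log(1+I)+144\,I$.
\end{prop}
\begin{proof}
By \eqref{thick},
\begin{equation}\label{split}
E_\Far\le2\iint_\Far\frac{a(x,\rho)}{\rho^3}\,d\rho\,ds
+3\pi\iint_\Far\frac{d\rho\,ds}{\rho^2}\,.
\end{equation}
We bound the two terms separately.

\medskip\noindent\textit{Claim 1.}
$$2\int_\Gamma\int_0^\infty\frac{a(x,\rho)}{\rho^3}\,d\rho\,ds
\le\frac14\,U(k)+\frac{3\pi}{2}\,\|k\|^2\,.$$

\noindent\textit{Claim 2.}
$$\iint_\Far\frac{d\rho\,ds}{\rho^2}\le9\,\|k\|^2\,.$$

\medskip\noindent\textit{Proof of Claim 1.}
Fix $\rho$. Exchange the order of integration, and use \eqref{thick} a second
time:
\begin{align*}
2\int_\Gamma a(x,\rho)\,ds(x)&=\int_\C k_\rho(z)\,\ell(z,\rho)\,dA(z)\\
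&\le\frac12\iint_{|z-w|<\rho}k_\rho(z)\,k_\rho(w)\,dA(z)\,dA(w)
+\frac{3\pi}{2}\,\rho\int_\C k_\rho\,dA\,.
\end{align*}
Multiply by $\rho^{-3}$ and integrate in $\rho$. By \eqref{tail}, the last term
gives $\frac{3\pi}{2}\|k\|^2$. In the double integral, a pair $(z,w)$ is counted
exactly when $\rho$ exceeds
$$\rho_0=\max\{|z-w|,\,1/k(z),\,1/k(w)\}\,.$$
Since $\int_{\rho_0}^\infty\rho^{-3}d\rho=\frac12\rho_0^{-2}$, this term gives
$\frac14U(k)$.

\medskip\noindent\textit{Proof of Claim 2.}
In the Far Zone, $\frac{3\pi}{2}\rho<\frac12\ell(x,\rho)$. So \eqref{thick} gives
$1<2a(x,\rho)/\ell(x,\rho)$ there. For fixed $\rho$, the length of the set of $x$
with $(x,\rho)\in\Far$ is therefore at most
$$\int_\Gamma\frac{2a(x,\rho)}{\ell(x,\rho)}\,ds(x)
=\int_\C k_\rho(z)\int_{\Gamma\cap B(z,\rho)}\frac{ds(x)}{\ell(x,\rho)}\,dA(z)\,.$$
Cover $B(z,\rho)$ by nine squares of side $2\rho/3$. Each square $Q$ has diameter
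less than $\rho$. So for $x\in Q$, the number $\ell(x,\rho)$ is at least the
length of $\Gamma\cap Q$, and $Q$ contributes at most $1$ to the inner integral.
The whole expression is thus at most $9\int k_\rho\,dA$. Multiplying by
$\rho^{-2}$ and using \eqref{tail} proves the claim.

\medskip
Now apply Lemma \ref{md} with $\Lambda=\sqrt{1+I}$. By Lemma \ref{norms},
$\|k\|^2=\frac\pi2I$, so $\|k\|/\Lambda\le\sqrt{\pi/2}$ and
$$\frac14\,U(k)\le\frac{\pi^2}{8}\,I\left(\log(1+I)+1+\sqrt2\right).$$
By the two claims, the rest of \eqref{split} is at most
$\left(\frac{3\pi}{2}+27\pi\right)\|k\|^2=\frac{57\pi^2}{4}I$. Finally,
$\frac{\pi^2}{8}(1+\sqrt2)+\frac{57\pi^2}{4}<144$.
\end{proof}

\section{The double spiral}\label{spiral}

Fix $R\ge10$. Let $\alpha(r)=\arctan(\pi r)$ for $0\le r\le R$. Let $\alpha$
decrease linearly to $0$ on $[R,R+1]$, and be $0$ afterwards. Put
$$\beta(r)=\int_0^r\frac{\tan\alpha(u)}{u}\,du\,,\qquad
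\gamma(u)=u\,e^{i\beta(|u|)}\quad(u\in\R)\,.$$
Then $\beta(r)=\pi r$ for $r\le R$, and $0\le\beta'\le\pi$ everywhere. Let
$\Sigma_R$ be the curve traced by $\gamma$, together with $\infty$. It meets each
circle $|z|=r$ in two antipodal points, so it is a Jordan curve. Inside $B(0,R)$
it is a double Archimedean spiral, and outside $B(0,R+1)$ it is straight.

\begin{prop}\label{spiralI}
$I(\Sigma_R)\le\pi^2R^2+CR$.
\end{prop}
\begin{proof}
We have $\gamma'(u)=e^{i\beta(|u|)}\bigl(1+i\tan\alpha(|u|)\bigr)$ and
$|\gamma(u)|=|u|$. So the unit tangent at a point $z$ of the curve is
$e^{i\varphi(z)}$, where
$$\varphi(z)=\beta(|z|)+\alpha(|z|)\,.$$
This function is Lipschitz on $\C$ and constant outside $B(0,R+1)$. By Lemma
\ref{vw}(a),
$$I(\Sigma_R)\le\frac1\pi\|\nabla\varphi\|^2
=2\int_0^{R+1}(\beta'+\alpha')^2\,r\,dr\,.$$
On $[0,R]$ we have $\beta'+\alpha'=\pi+\pi/(1+\pi^2r^2)$, which contributes
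$\pi^2R^2+O(\log R)$. On $[R,R+1]$ we have $|\beta'+\alpha'|\le\pi$, which
contributes $O(R)$.
\end{proof}

\begin{prop}\label{spiralE}
$E_0(\Sigma_R)\ge2\pi^2R^2\log R-CR^2$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{dense}
\ell(z,\rho)\ge\pi(\rho-1)^2\qquad
\text{whenever }\rho\ge1\text{ and }B(z,\rho)\subset B(0,R)\,.
\end{equation}
Use polar coordinates $(r,\omega)$. Inside $B(0,R)$, the ray with argument
$\omega$ meets $\Sigma_R$ at the positive radii in $\omega/\pi+\mathbb Z$. Along
the curve, $ds\ge r\,|d\omega|$. Hence
$$\ell(z,\rho)\ge\int_0^{2\pi}\sum_jr_j\,d\omega\,,$$
where $r_j=r_j(\omega)$ runs over the radii of the crossings that lie in
$B(z,\rho)$. If $re^{i\omega}\in B(z,\rho-1)$ and $r>0$, then one of these $r_j$
lies in $[r,r+1)$. Also $r_j\ge\int_{(r_j-1)_+}^{r_j}r\,dr$. So the right side is
at least the area of $B(z,\rho-1)$, which proves \eqref{dense}.

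The integrand in Lemma \ref{cake} is nonnegative, so we may restrict it to
$3\le\rho\le R/3$ and $x\in B(0,R-\rho)$. By \eqref{dense}, these points $x$ form
a set of length at least
$$\pi(R-\rho-1)^2\ge\pi(R^2-3R\rho)\ge0\,,$$
and each of them satisfies
$$\ell(x,\rho)-2\rho\ge\pi(\rho-1)^2-2\rho\ge\pi\rho^2-9\rho\ge0\,.$$
Therefore
\begin{align*}
E_0(\Sigma_R)&\ge2\pi\int_3^{R/3}(R^2-3R\rho)(\pi\rho^2-9\rho)\,\frac{d\rho}{\rho^3}\\
&\ge2\pi\int_3^{R/3}\left(\frac{\pi R^2}{\rho}-\frac{9R^2}{\rho^2}-3\pi R\right)d\rho
\;\ge\;2\pi R^2\left(\pi\log\frac R9-3-\pi\right).\qedhere
\end{align*}
\end{proof}

\section{Putting the bounds together}\label{final}

For an analytic Jordan curve through $\infty$, Propositions \ref{near} and
\ref{far} give
$$E_0=E_\Near+E_\Far\le\frac{\pi^2}{8}\,I\log(1+I)+C\,I\,.$$
The right side is increasing in $I$, so Lemma \ref{reduce} extends the inequality
to all curves of finite Loewner Energy. This proves Theorem \ref{upper}.

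Given a large $t$, choose $R$ so that the bound in Proposition \ref{spiralI}
equals $t$. Then $I(\Sigma_R)\le t$ and $\pi^2R^2=t-O(\sqrt t)$. By Proposition
\ref{spiralE},
$$E_0(\Sigma_R)\ge\pi^2R^2\log(R^2)-CR^2\ge t\log t-C\,t\,.$$
This proves Theorem \ref{lower}. Inversion in a point off the curve gives a
bounded example with the same two energies.

Theorem \ref{growth} follows from Theorems \ref{upper} and \ref{lower}.

\end{document}
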